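\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\begin{center}
{\bf The Monster, Baby Monster and Fischer Groups from Compatible Symmetries of Monstrous Lie Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Monster Lie algebra and the Monstrous Lie algebras of the Fricke classes $2+$ and $3+$. A group of homogeneous automorphisms is called compatible if it has isomorphic representations on any two positive imaginary root spaces that are identified by the no-ghost theorem. We show that every compatible group is finite, and that the largest compatible group containing the relevant Monster centraliser is ${\bf M}$, $2\times 2.\mathrm{B}$ and $3\times 3.\mathrm{Fi}_{24}'$ respectively. The first case proves Carnahan's conjecture that the q-compatible automorphisms of the Monster Lie algebra form the Monster. The main step is a consistency argument which compares two decompositions of an abelian group on two generators and forces every large trace function to be a Fricke hauptmodul.
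\end{abstract}

\section{Introduction}

Borcherds' proof \cite{B} of the Conway-Norton conjectures \cite{CN} passes from the Moonshine Module $V^{\natural}$ \cite{FLM} to the Monster Lie algebra, a ${\bf Z}^2$-graded generalised Kac-Moody algebra on which the Monster ${\bf M}$ acts. The existence of such an action says very little, since the automorphisms preserving the grading form an infinite product of general linear groups. What distinguishes the Monster action is that the root spaces of degrees $(m,n)$ and $(m',n')$ carry the same representation whenever $mn=m'n'$. This follows from the no-ghost theorem, and it leads to the replication formulae and hence to the genus zero property. The proof of Generalised Moonshine \cite{H}, \cite{C2} rests on a similar property of a Lie algebra $\m_g$ attached to each Fricke element $g\in{\bf M}$.

Carnahan \cite{C3} calls a homogeneous automorphism q-compatible if it respects these identifications of root spaces. He conjectured that the q-compatible automorphisms of the Monster Lie algebra form exactly the Monster. This would characterise ${\bf M}$ as the symmetry group of the mechanism that produces its hauptmoduls, and he proposed it as one of two steps towards Ogg's question on the primes dividing $|{\bf M}|$ \cite{O}. He proved that a q-compatible automorphism is determined by its action on finitely many root spaces, that the finite orders which occur are bounded, and that the only prime orders are those found in ${\bf M}$. These results leave room for unipotent elements and for finite groups larger than ${\bf M}$. He also recorded evidence against the conjecture, including the many completely replicable functions that are not Thompson series (see also \cite{CKU}) and a Fricke Lie algebra with more q-compatible symmetry than the theory from which it is built. We know of no later progress on the conjecture.

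In this paper we prove the conjecture, together with its analogues for the classes $g=2+$ and $3+$, where the groups obtained are $2\times2.\mathrm{B}$ and $3\times3.\mathrm{Fi}_{24}'$. We assume only that the relevant root spaces are isomorphic as representations, so that our results hold for every equivariant choice of identifications. We also show that any group with this property is finite, whether or not it is related to the Monster.

One step of our method resembles an argument of Ivanov and Tuite \cite{IT}. They orbifold $V^{\natural}$ by an abelian group $\langle g,h\rangle$ in two stages and require that the outcome be independent of the choice of generators. A singularity found for one choice then forces a singularity for another, and this constrains both the fixing group of the trace function and the classes of the elements involved. We consider the two decompositions ${\bf Z}_{\ell m}\times{\bf Z}_n\simeq{\bf Z}_m\times{\bf Z}_{\ell n}$, where $\ell$ is a prime not dividing $mn$. The singularities to be compared are those of $\log(f(\sigma)-f(\tau))$ for a trace function $f$. We do not use the physical assumptions of \cite{IT}. The study of the locus $f(\sigma)=f(\tau)$ in this subject is due to Cummins and Gannon \cite{CG}, and for automorphisms of finite order the conclusion of our Theorem \ref{thm_mobius} also follows from their work and from \cite{C1}. Our argument needs neither finite order nor integral coefficients.

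In Section 2 we review the three Lie algebras and define compatible groups. In Section 3 we prove two consistency theorems and deduce that a compatible automorphism with eigenvalues of modulus one is either central or has small trace on the first imaginary root space. In Section 4 we use this bound to prove finiteness and then, with the classification of finite simple groups, to determine the compatible groups containing the Monster centraliser. Appendix A lists the facts about modular groups and sporadic groups that we quote.

\section{Monstrous Lie Algebras and Compatible Groups}

\subsection{The Lie Algebras for $g=1$, $2+$ and $3+$}

Throughout, $p=1,2$ or $3$, and $g\in{\bf M}$ is the identity or an element of class $2+$ or $3+$ respectively. We write $e(x)=\exp(2\pi ix)$, $q=e(\tau)$ and ${\bf H}$ for the upper half plane. The Thompson series of $g$ is the hauptmodul
\[
J_p(\tau)=q^{-1}+\sum_{n\geq1}c_p(n)q^n
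\]
for $\Gamma_0(p)+$, where $\Gamma_0(1)+$ means $SL(2,{\bf Z})$. Every $c_p(n)$ is positive. We put $d=c_p(1)$.

Let $\m=\m_g=\bigoplus\m_{m,n}$ be the Monstrous Lie algebra of $g$ \cite{B}, \cite{H}, \cite{C2}, with the second degree rescaled so that it is integral. We use the following known properties, for which \cite{C3} is a convenient reference.

(i) The simple root spaces are $E_n=\m_{1,n}$ for $n=-1,1,2,\ldots$, with $\dim E_{-1}=1$ and $\dim E_n=c_p(n)$. The group of automorphisms preserving the grading is
\[
\mathcal{D}=GL(E_{-1})\times\prod_{n\geq1}GL(E_n).
\]
We denote by $\zeta$ the character of $\mathcal{D}$ on $E_{-1}$.

(ii) The subalgebra $\bigoplus_{m,n\geq1}\m_{m,n}$ is a free Lie algebra \cite{J}. Its generators of degree $(m,n)$ form the $\mathcal{D}$-module $E_{m+n-1}\otimes\zeta^{m-1}$. In particular each $\m_{m,n}$ is a rational representation of a finite product of the groups $GL(E_j)$, and
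\begin{equation}
\m_{m,1}\simeq E_m\otimes\zeta^{m-1}.\label{column}
\end{equation}

(iii) The eigenspaces of $g$ in the sectors twisted by the powers of $g$ are labelled by pairs of integers mod $p$. The no-ghost theorem identifies $\m_{m,n}$ with the subspace of conformal weight $1+mn/p$ in the eigenspace labelled by $(m,n)$. These identifications are equivariant for a central extension of the centraliser $C_{\bf M}(g)$ by $\langle\delta\rangle$, where $\delta$ acts on $\m_{m,n}$ as $e(m/p)$. Since $C_{\bf M}(g)$ is perfect, this extension is $K\times\langle\delta\rangle$, where $K\simeq C_{\bf M}(g)$ is the kernel of $\zeta$.

(iv) Let $h_\omega\in\mathcal{D}$ act on $\m_{m,n}$ as $\omega^{m+n}$. The centre of $K$ is $\langle g\rangle=\{h_\omega\,|\,\omega^p=1\}$, and it is central in $\mathcal{D}$. The quotient $S=K/\langle g\rangle$ is a sporadic simple group. The degrees of the irreducible constituents of $E_1$ and $E_{p+1}$ under $K$ are shown in Table 1, see \cite{CN} and Appendix B of \cite{IT}. The last column defines a number $b_p$ that is used below.

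\medskip
\begin{tabular}{|l|l|l|l|l|l|}
\hline
$p$ & $K$ & $d$ & $E_1$ & $E_{p+1}$ & $b_p$\\ \hline
1 & ${\bf M}$ & 196884 & $1+196883$ & $1+196883+21296876$ & 4372\\ \hline
2 & $2.\mathrm{B}$ & 4372 & $1+4371$ & $1+1+4371+96255+1139374$ & 783\\ \hline
3 & $3.\mathrm{Fi}_{24}'$ & 783 & $783$ & $783+64584+306153$ & 536\\ \hline
\end{tabular}

\smallskip
Table 1. The centralisers and their head representations.

\subsection{Compatible Groups}

We say that a subgroup $G\subseteq\mathcal{D}$ is \emph{compatible} if
\begin{equation}
\m_{m,n}\simeq\m_{m',n'}\quad\text{as $G$-modules}\label{compatible}
\end{equation}
for all positive integers with $mn=m'n'$, $m\equiv m'$ mod $p$ and $n\equiv n'$ mod $p$. An element is compatible if it generates a compatible group. The group $\mathrm{Aut}^q(\m)$ of q-compatible automorphisms \cite{C3} consists of the elements of $\mathcal{D}$ that commute with the particular identifications provided by (iii). It is therefore compatible and contains $K\times\langle\delta\rangle$.

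For a compatible group $G$, (\ref{column}) and (\ref{compatible}) give
\begin{equation}
E_{p+1}\otimes\zeta^p\simeq E_{p+1}.\label{phase}
\end{equation}
Taking determinants shows that the order of $\zeta$ on $G$ divides $p\,c_p(p+1)$. Hence $G_0=G\cap\ker\zeta$ has bounded index in $G$.

\section{Trace Functions of Compatible Automorphisms}

\subsection{Properties of the Trace Functions}

For a series $f=q^{-1}+\sum_{n\geq1}a_nq^n$ define $\Psi$ and the Grunsky coefficients $H_{m,n}$ \cite{N} by
\begin{equation}
\Psi=\frac{f(z)-f(q)}{z^{-1}-q^{-1}}=1-\sum_{m,n\geq1}a_{m+n-1}z^mq^n
=\exp\Big(-\sum_{m,n\geq1}H_{m,n}z^mq^n\Big).\label{Psi}
\end{equation}
For $h\in\mathcal{D}$ with $\zeta(h)=1$ let $f_h$ be the series with $a_n=\Tr(h|E_n)$. By (ii) and the Poincar\'e-Birkhoff-Witt theorem, its function $\Psi$ equals $\prod_{m,n\geq1}\det(1-z^mq^nh\,|\,\m_{m,n})$. Taking logarithms we obtain the twisted denominator identity \cite{B}, \cite{C3}
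\begin{equation}
H_{m,n}=\sum_{j|(m,n)}\frac1j\,\Tr(h^j|\m_{m/j,n/j}).\label{denominator}
\end{equation}
Now let $h$ be compatible. If $\ell$ is a prime not dividing $mn$, then $(\ell m,n)=(m,\ell n)=(m,n)$. Comparing (\ref{denominator}) term by term we find that
\begin{equation}
H_{\ell m,n}=H_{m,\ell n}\qquad\text{for all primes $\ell\equiv1$ mod $p$ with $\ell\nmid mn$.}\label{exchange}
\end{equation}
Thus the coefficient attached to ${\bf Z}_{\ell m}\times{\bf Z}_n$ is unchanged when the factor ${\bf Z}_\ell$ is moved from one generator to the other.

\subsection{Two Consistency Theorems}

In this subsection $f$ is any series that converges for $0<|q|<1$ and satisfies (\ref{exchange}). Put $F(\tau)=f(e(\tau))$ and $z=e(\sigma)$. Then $\Psi(\sigma,\tau)$ is holomorphic on ${\bf H}^2$, has period 1 in each variable, and tends to 1 as both imaginary parts tend to infinity. Let $\Sigma$ be its zero set. We have $F(\sigma)=F(\tau)$ on $\Sigma$, and every solution of this equation with $\sigma-\tau\notin{\bf Z}$ lies on $\Sigma$. By a component we mean an irreducible component of the analytic curve $\Sigma$. For $\lambda>0$ and real $s,t$ the maps
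\[
\alpha(\lambda,s,t):(\sigma,\tau)\mapsto(\lambda\sigma+s,\ \lambda^{-1}\tau+t)
\]
form a Lie group $\mathcal{A}$ of automorphisms of ${\bf H}^2$.

\begin{thm}\label{thm_transport}
Let $C$ be a component such that $\alpha(1,s,t)C\subseteq\Sigma$ for only finitely many $(s,t)$ mod ${\bf Z}^2$. Then for all sufficiently large distinct primes $\ell,\ell'\equiv1$ mod $p$ there are rational numbers $s,t\in[0,1)$ with $\alpha(\ell/\ell',s,t)C\subseteq\Sigma$.
\end{thm}

\textbf{Proof.} If $mn$ is coprime to $\ell\ell'$ then (\ref{exchange}) gives
\begin{equation}
H_{\ell m,\ell'n}=H_{m,\ell\ell'n}=H_{\ell'm,\ell n}.\label{twoprimes}
\end{equation}
By inclusion and exclusion, the characteristic function of $\{\ell m\,|\,(m,\ell\ell')=1\}$ is an integer combination of the characteristic functions of the groups $j{\bf Z}$ with $j|\ell^2\ell'$. It can therefore be written as $r\mapsto\sum_sw(s)e(rs)$, where $s$ runs over the elements of ${\bf Q}/{\bf Z}$ of order dividing $(\ell\ell')^2$ and each $w(s)$ is rational. The number $w(0)$ is the density of the set and so is positive. Define $w'$ in the same way with $\ell$ and $\ell'$ interchanged. For large imaginary parts,
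\[
-\sum_{s,t}w(s)w'(t)\log\Psi\Big(\frac{\sigma}{\ell}+s,\frac{\tau}{\ell'}+t\Big)
=\sum_{(mn,\ell\ell')=1}H_{\ell m,\ell'n}\,e(m\sigma+n\tau).
\]
By (\ref{twoprimes}) the right side is symmetric in $\ell$ and $\ell'$. Equating the two resulting expressions, clearing denominators and exponentiating, we obtain an identity between two products of integral powers of holomorphic functions. It holds on all of ${\bf H}^2$ by analytic continuation.

Let $\mu(C')$ denote the order of vanishing of $\Psi$ along an irreducible curve $C'$. Comparing the orders of the two products along the curve $\{(\ell\sigma,\ell'\tau)\,|\,(\sigma,\tau)\in C\}$ we find
\begin{equation}
\sum_{s,t}w(s)w'(t)\,\mu\big(\alpha(1,s,t)C\big)=\sum_{s,t}w'(s)w(t)\,\mu\big(\alpha(\ell/\ell',s,t)C\big).\label{orders}
\end{equation}
For large $\ell,\ell'$, none of the finitely many non-zero pairs $(s,t)$ mod ${\bf Z}^2$ with $\alpha(1,s,t)C\subseteq\Sigma$ has order dividing $(\ell\ell')^2$. The left side of (\ref{orders}) is then $w(0)w'(0)\mu(C)>0$. Hence some term on the right side is non-zero. $\qed$

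\begin{thm}\label{thm_mobius}
Suppose that $f\neq q^{-1}+a_1q$. Then every component is the graph $\sigma=\gamma\tau$ of a transformation
\begin{equation}
\gamma\tau=x-\frac{1}{k(\tau-y)},\qquad x,y,k\in{\bf Q},\quad k>0,\label{gamma}
\end{equation}
and $F(\gamma\tau)=F(\tau)$ on ${\bf H}$.
\end{thm}

\textbf{Proof.} Let $C$ be a component. Its stabiliser in $\mathcal{A}$ is closed. A compact subset of ${\bf H}^2$ meets only finitely many components. Hence if $\alpha_i$ is a convergent sequence of distinct elements of $\mathcal{A}$ with $\alpha_iC\subseteq\Sigma$, then infinitely many of the curves $\alpha_iC$ coincide. In that case the stabiliser of $C$ contains non-trivial elements $\alpha_i^{-1}\alpha_j$ arbitrarily close to the identity. We use this observation twice.

(a) \emph{$C$ is not invariant under a one-parameter group of translations.} Otherwise $C$ lies on a complex line with real direction. Since $F$ is not constant, this line has the form $\sigma=u\tau+v$ with $u$ real and non-zero. Its intersection with ${\bf H}^2$ is connected and so equals $C$.

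If $u>0$ then $F(u\tau+v)=F(\tau)$ for large $\mathrm{Im}\,\tau$, and the leading terms give $u=1$ and $v\in{\bf Z}$. This is impossible because $\Psi$ tends to 1 along such a line.

If $u<0$ then $F(\tau)=F(u\tau+v)$ on the strip $0<\mathrm{Im}\,\tau<\mathrm{Im}\,v/|u|$. This continues $F$ to an entire periodic function, and $|F|$ is asymptotic to a constant multiple of $|q|^{|u|}$ as $\mathrm{Im}\,\tau\to-\infty$. Thus $f$ is a Laurent polynomial of degree $j=|u|$ with $f(q)=f(e(v)q^{-j})$. The right side has a pole of order $j^2$ at $q=0$. Hence $j=1$ and $f=q^{-1}+a_1q$, contrary to assumption.

(b) \emph{$C$ is a hyperbola with rational centre.} A closed subgroup of ${\bf R}^2$ that is not discrete contains a line. So by (a) and the observation above, $C$ satisfies the hypothesis of Theorem \ref{thm_transport}. By the prime number theorem for arithmetic progressions we can choose pairs of primes $\ell,\ell'\equiv1$ mod $p$, tending to infinity, whose ratios are distinct and tend to 1. Theorem \ref{thm_transport} provides elements $\alpha(\ell/\ell',s,t)$ which map $C$ into $\Sigma$, and a subsequence of these converges. Hence the stabiliser of $C$ is not discrete, and it contains an element $\alpha(\lambda_0,s_0,t_0)$ with rational parameters and $\lambda_0\neq1$.

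The stabiliser therefore contains a one-parameter group. By (a) this group has the form $(\sigma,\tau)\mapsto(x+\lambda(\sigma-x),\,y+\lambda^{-1}(\tau-y))$ with $x,y$ real. The function $(\sigma-x)(\tau-y)$ is constant on its orbits and hence on $C$. Thus $C$ lies on the graph of
\[
\gamma\tau=x+\frac{\kappa}{\tau-y}
\]
for some complex $\kappa\neq0$. The set $U=\{\tau\in{\bf H}\,|\,\gamma\tau\in{\bf H}\}$ is a non-empty open sector with vertex $y$. Since it is connected, $C$ is the whole graph over $U$ and $F\circ\gamma=F$ on $U$. The element $\alpha(\lambda_0,s_0,t_0)$ must fix the centre $(x,y)$ of the hyperbola, so that $x$ and $y$ are rational.

(c) \emph{$\kappa$ is a negative rational number.} There is a non-empty open set on which both $\tau$ and $\tau+1$ lie in $U$, and there $F(\gamma(\tau+1))=F(\gamma\tau)$. Let $T\tau=\tau+1$ and $\beta=\gamma T\gamma^{-1}$. Since $\beta(\infty)=\gamma(y+1)=x+\kappa$ is finite, $\beta$ is not a translation. Hence an open piece of the graph of $\beta$ lies in $\Sigma$. Applying (b) to the component containing this piece shows that $\beta(\infty)$ is rational. Thus $\kappa$ is rational, and it is negative because $U$ is not empty. So $U={\bf H}$ and $\gamma$ has the form (\ref{gamma}). $\qed$

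\subsection{Fricke Functions and a Bound for the Trace}

\begin{cor}\label{cor_fricke}
Let $f\neq q^{-1}+a_1q$ converge for $0<|q|<1$ and satisfy (\ref{exchange}). If $|a_1|>e^{2\pi}$ then there are $k\in\{1,2,3\}$ and a root of unity $\omega$ such that $a_n=\omega^{n+1}c_k(n)$ for all $n\geq1$.
\end{cor}

\textbf{Proof.} If $f$ is injective on $0<|q|<\rho$ then $|a_1|\rho^2\leq1$ by the area theorem \cite{P}. Taking $\rho=e^{-\pi}$ we find a point $(\sigma,\tau)\in\Sigma$ with both imaginary parts greater than $1/2$. By Theorem \ref{thm_mobius} we have $\sigma=\gamma\tau$, with $\gamma$ as in (\ref{gamma}) and $F\circ\gamma=F$. Then $1/k=|\sigma-x||\tau-y|>1/4$, so that $k<4$.

The fixing group of $F$ in $PSL(2,{\bf R})$ is discrete and contains $T$. Its elliptic elements have finite order, so their traces are algebraic integers. The square of the trace of $\gamma$ is $k(x-y)^2$. Replacing $\gamma$ by $T^j\gamma$ we may assume that $|x-y|\leq1/2$. Then $k(x-y)^2<1$ is a rational algebraic integer, and so $x=y$. The square of the trace of $T\gamma$ is now $k<4$, and the same argument gives $k\in\{1,2,3\}$.

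Hence $F(\tau+x)$ is invariant under $T$ and $\tau\mapsto-1/(k\tau)$. By (A.1) it is invariant under $\Gamma_0(k)+$. It is holomorphic on ${\bf H}$ and has expansion $e(-x)q^{-1}+O(q)$ at the only cusp, so it equals $e(-x)J_k(\tau)$. The result follows with $\omega=e(-x)$. $\qed$

\medskip
We say that $h\in\mathcal{D}$ is \emph{unitary} if it is diagonalisable on every $E_n$ with eigenvalues of modulus one.

\begin{thm}\label{thm_gap}
Let $h$ be compatible and unitary with $\zeta(h)=1$. Then either $h\in\langle g\rangle$ or $|\Tr(h|E_1)|\leq b_p$, with $b_p$ as in Table 1.
\end{thm}

\textbf{Proof.} The coefficients of $f_h$ satisfy $|a_n|\leq c_p(n)$, so $f_h$ converges for $0<|q|<1$. Suppose that $|a_1|>b_p$, and note that $b_p>e^{2\pi}$.

If $f_h=q^{-1}+a_1q$ then $H_{7,7}=a_1^7/7$ by (\ref{Psi}). On the other hand $\m_{7,7}\simeq E_{49}$ by (\ref{compatible}), so (\ref{denominator}) gives $H_{7,7}=a_{49}+\Tr(h^7|E_1)/7$ with $a_{49}=0$. This implies $|a_1|^7\leq d$, which is false.

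Hence Corollary \ref{cor_fricke} applies. The inequalities $b_p<c_k(1)\leq d$ force $k=p$. Then $\Tr(h|E_n)=\omega^{n+1}\dim E_n$, and since $h$ is unitary we have $h=h_\omega$. Finally $\m_{p+1,2}\simeq E_{2p+2}\neq0$ gives $\omega^{p+3}=\omega^{2p+3}$. Thus $\omega^p=1$ and $h\in\langle g\rangle$. $\qed$

\section{The Compatible Groups for $g=1$, $2+$ and $3+$}

We now apply Theorem \ref{thm_gap} in two ways. It first shows that there are no compatible automorphisms close to the identity, and it then limits the normal subgroups of a compatible group containing $K$.

\subsection{Finiteness}

\begin{thm}\label{thm_finite}
Every compatible subgroup $G\subseteq\mathcal{D}$ is finite, and its order is bounded by a constant independent of $G$.
\end{thm}

\textbf{Proof.} By Section 2.2 it suffices to consider $G_0$. Let $h\in G_0$ and let $h=h_sh_u$ be its Jordan decomposition, taken in each $GL(E_n)$. By (ii) of Section 2.1, $h_s$ and $h_u$ act on each $\m_{m,n}$ as the Jordan components of $h$. A linear map which intertwines $h$ also intertwines these components, so $h_s$ and $h_u$ are compatible.

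(a) \emph{A compatible semisimple element $h_s\in\ker\zeta$ has finite order.} Let $A\subseteq{\bf C}^{\times}$ be the group generated by its eigenvalues on all the $E_n$. We give $A$ the discrete topology, so that $\hat A=\mathrm{Hom}(A,U(1))$ is compact. For $\chi\in\hat A$ let $h^\chi\in\mathcal{D}$ act as $\chi(a)$ on the eigenspace of $h_s$ with eigenvalue $a$ in each $E_n$. The same description of $h^\chi$ holds on each $\m_{m,n}$ with $m,n\geq1$, since this space is spanned by brackets of eigenvectors. Hence $h^\chi$ is compatible and unitary, and $\zeta(h^\chi)=1$. The map $\chi\mapsto h^\chi$ is injective. The condition $|\Tr(h^\chi|E_1)|>b_p$ defines an open neighbourhood of the identity in $\hat A$, and by Theorem \ref{thm_gap} this neighbourhood has at most $p$ points. Thus $\hat A$ is discrete and hence finite. So $A$ is finite, as required.

(b) \emph{$h_u=1$.} Using the Jordan normal form, choose a rational action of $SL(2,{\bf C})$ on each $E_n$ in which $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts as $h_u$. This defines a homomorphism $SL(2,{\bf C})\to\ker\zeta$ and makes each $\m_{m,n}$ a rational $SL(2,{\bf C})$-module. Such a module is determined up to isomorphism by the Jordan type of this unipotent element. Since $h_u$ is compatible, the whole image of $SL(2,{\bf C})$ is therefore compatible. By (a) the image of $\mathrm{diag}(2,1/2)$ has finite order. Hence all weights vanish, the action is trivial, and $h_u=1$.

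(c) We have shown that every element of $G_0$ has finite order and so is unitary. By Theorem \ref{thm_gap} the kernel of $G_0$ on $E_1$ lies in $\langle g\rangle$. By Schur's theorem that a periodic subgroup of $GL(d,{\bf C})$ is locally finite \cite{CR}, $G_0$ is locally finite. Let $G_1\subseteq G_0$ be a finite subgroup and choose an invariant Hermitian form on $E_1$. If $h,h'\in G_1$ and $h^{-1}h'\notin\langle g\rangle$, then in the Hilbert-Schmidt norm on $E_1$
\[
\|h-h'\|^2=2d-2\,\mathrm{Re}\,\Tr(h^{-1}h'|E_1)\geq2(d-b_p)>0.
\]
Since $U(d)$ is compact, $|G_1|$ is bounded by a constant depending only on $p$. The same bound therefore holds for $|G_0|$. $\qed$

\medskip
\textbf{Note.} Step (b) is an instance of the Jacobson-Morozov principle that $SL(2)$ is the reductive envelope of the additive group, see \cite{AK}. The new torus need not preserve the original identifications of root spaces. This is the reason for working with the weaker condition (\ref{compatible}).

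\subsection{Simple Groups Containing $S$}

\begin{lem}\label{lem_simple}
Let $X$ be a finite simple subgroup of $PGL(d,{\bf C})$ which contains a copy of $S$. Then $X\simeq S$.
\end{lem}

\textbf{Proof.} We use the classification of finite simple groups and the facts (A.2)--(A.4).

\textbf{Case A: $X$ is sporadic.} Then $X$ is one of the three largest sporadic groups and $|X|\geq|S|$. By (A.2), those larger than $S$ have no non-trivial projective representation of degree $d$. Hence $X\simeq S$.

\textbf{Case B: $X$ is the alternating group of degree $n$.} By (A.3) we have $n>d+1$. For $n\geq9$ the least degree of a non-trivial complex projective representation of $X$ is $n-1$ \cite{KL}. Since $n-1>d$ this case is impossible.

\textbf{Case C: $X$ is of Lie type in characteristic $r$.} The exceptional groups, including the twisted ones and the Tits group, have faithful projective representations of degree at most 248 in characteristic $r$. By (A.4), $X$ is therefore a classical group whose natural module has dimension greater than 700. It contains a copy of $SL(41,r)$, acting on a subspace in the linear case and on a pair of dual totally singular subspaces otherwise. Hence $X$ contains ${\bf F}_r^{40}\rtimes SL(40,r)$. The complement is transitive on the non-trivial characters of ${\bf F}_r^{40}$, so every faithful complex representation of $X$ has degree at least $2^{40}-1$. But $X$ acts faithfully on the $d\times d$ matrices and $d^2<2^{36}$. So this case is also impossible. $\qed$

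\subsection{Compatible Groups Containing the Centraliser}

\begin{thm}\label{thm_main}
Every compatible subgroup $G\subseteq\mathcal{D}$ which contains $K$ is contained in $K\times\langle\delta\rangle$.
\end{thm}

\textbf{Proof.} The element $\delta$ is central in $\mathcal{D}$ and acts by the same scalar on both sides of (\ref{compatible}). We may therefore assume that $\delta\in G$. By Theorem \ref{thm_finite}, $G$ is finite. Put $\bar G=G_0/\langle g\rangle\supseteq S$ and let $W\subseteq E_1$ be the non-trivial irreducible constituent for $K$ shown in Table 1.

If $h\in G_0$ acts as a scalar on $W$ then $|\Tr(h|E_1)|\geq d-2>b_p$. Hence by Theorem \ref{thm_gap},
\begin{equation}
\text{an element of $G_0$ which is scalar on $W$ lies in $\langle g\rangle$.}\label{scalar}
\end{equation}
Since $\langle g\rangle$ is scalar on $E_1$, it follows that $\bar G$ embeds in $PGL(E_1)$.

(a) \emph{The centraliser of $S$ in $\bar G$ is trivial.} If $h\in G_0$ centralises $K$ mod $\langle g\rangle$, then taking commutators with $h$ is a homomorphism $K\to\langle g\rangle$. This is trivial because $K$ is perfect. By Schur's lemma $h$ is scalar on $W$, and (\ref{scalar}) applies.

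(b) \emph{$\bar G$ has no non-trivial abelian normal subgroup.} Suppose that $\bar N$ is such a subgroup and let $N\subseteq GL(E_1)$ be the image of its preimage in $G_0$. The centre of $N$ has at most $d$ simultaneous eigenspaces on $E_1$. These are permuted by $K$, and by (A.3) each of them is preserved. So the centre of $N$ is scalar on $W$, and by (\ref{scalar}) it is the image of $\langle g\rangle$.

For $p=1,2$ the group $\langle g\rangle$ acts trivially on $E_1$. Then $N\simeq\bar N$ is abelian with trivial centre, which is a contradiction. For $p=3$ the centre of $N$ has order 3 and acts by scalars, and the commutator is a non-degenerate alternating form on $\bar N$. Hence $N$ is extraspecial of order $3^{1+2j}$, where $3^j$ divides $783=3^3\cdot29$. Then $|\bar N|\leq729$, so that $S$ acts trivially on $\bar N$ by (A.3). This contradicts (a).

(c) \emph{$S$ is normal in $\bar G$.} By (b), a minimal normal subgroup of $\bar G$ is a product $X_1\times\cdots\times X_j$ of non-abelian simple groups. Its projective representation on $E_1$ lifts to the product of their covering groups. Each irreducible constituent is a tensor product, and each $X_i$ contributes a non-trivial factor to some constituent. Hence $j\leq d$, and by (A.3) the group $S$ normalises each $X_i$.

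Let $X$ be one of the $X_i$. The outer automorphism group of $X$ is solvable \cite{KL}, so $S\subseteq X\times C_{\bar G}(X)$. By (a) the projection of $S$ to $X$ is non-trivial, and so it is an isomorphism by Lemma \ref{lem_simple}. If the projection to $C_{\bar G}(X)$ were also non-trivial then $\bar G$ would contain $S\times S$. By (A.2) and the same tensor product decomposition, a faithful projective representation of $S\times S$ has degree at least $2(d-1)>d$. Hence $S=X$. This holds for every $i$, so $j=1$ and $S$ is normal.

(d) \emph{$G_0=K$.} By (a) and (c), $\bar G$ embeds in $\mathrm{Aut}(S)$. Since $\langle g\rangle$ is central in $G_0$, (A.5) shows that only inner automorphisms occur.

(e) \emph{$\zeta^p=1$ on $G$.} By Table 1, $E_{p+1}$ has exactly one irreducible $K$-submodule $W'$ of the same dimension as $W$. Since $K=G_0$ is normal in $G$, the subspace $W'$ is $G$-invariant. The isomorphism (\ref{phase}) is a $K$-module automorphism of $E_{p+1}$, so it preserves $W'$ and acts on it as a scalar. A scalar can intertwine $W'\otimes\zeta^p$ with $W'$ only if $\zeta^p=1$.

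As $\zeta(\delta)=e(1/p)$, (d) and (e) give $G=K\times\langle\delta\rangle$. $\qed$

\begin{cor}\label{cor_main}
The group of q-compatible automorphisms of the Monster Lie algebra is ${\bf M}$. For the Monstrous Lie algebras of the classes $2+$ and $3+$ it is $2\times2.\mathrm{B}$ and $3\times3.\mathrm{Fi}_{24}'$ respectively.
\end{cor}

\textbf{Proof.} By Section 2.2, $\mathrm{Aut}^q(\m)$ is compatible and contains $K\times\langle\delta\rangle$. The result follows from Theorem \ref{thm_main}. $\qed$

\section{Conclusions}

We have shown that the identifications of root spaces behind the genus zero property cut the infinite dimensional group $\mathcal{D}$ down to a finite group. For the identifications arising from $V^{\natural}$ this group is the Monster, as conjectured in \cite{C3}, and the same holds for any Monster-equivariant identifications. The classes $2+$ and $3+$ give corresponding characterisations of the Baby Monster and the Fischer group.

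Two questions are not settled here. First, we have not treated the other Fricke classes. Corollary \ref{cor_fricke} uses the fact that $\Gamma_0(p)+$ is a Hecke triangle group for $p\leq3$, and the classes $5+$ and $7+$ of \cite{IT} would need a finer description of the fixing groups. Secondly, we use the known Monster action as an input. Our results therefore do not address the remaining step in Carnahan's approach to Ogg's question, which asks for automorphisms of the relevant prime orders to be constructed without $V^{\natural}$.

\section*{Appendix A. Modular Groups and Sporadic Groups}

We use the following classical fact about modular groups \cite{He}.

\smallskip
(A.1) For $k=1,2,3$ the group $\Gamma_0(k)+$ is generated by $\tau\mapsto\tau+1$ and $\tau\mapsto-1/(k\tau)$. It has genus zero and a single cusp.

\smallskip
The groups $S={\bf M}$, $\mathrm{B}$ and $\mathrm{Fi}_{24}'$ are the three largest sporadic groups, in decreasing order. They have the following properties, where $d$ is as in Table 1.

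\smallskip
(A.2) The least degree of a non-trivial complex projective representation of $S$ is $196883$, $4371$ and $783$ respectively \cite{CCNPW}.

\smallskip
(A.3) $S$ has no non-trivial action on a set of at most $d+1$ points. For ${\bf M}$ and $\mathrm{B}$, (A.2) shows that a non-trivial orbit would have length $d$ or $d+1$. These lengths are $2^2\cdot3^3\cdot1823$ and $5\cdot13^2\cdot233$ for ${\bf M}$, and $2^2\cdot1093$ and $4373$ for $\mathrm{B}$, and none of them divides the group order. For $\mathrm{Fi}_{24}'$ the least degree of a non-trivial linear representation is $8671$ \cite{CCNPW}.

\smallskip
(A.4) Every non-trivial projective representation of $S$, in any characteristic, has degree greater than $700$ \cite{Ja}.

\smallskip
(A.5) ${\bf M}$ and $\mathrm{B}$ have no outer automorphisms. The outer automorphism group of $\mathrm{Fi}_{24}'$ has order 2 and inverts the centre of $3.\mathrm{Fi}_{24}'$ \cite{CCNPW}.

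\begin{thebibliography}{99}

\bibitem{B} R. Borcherds, Invent. Math. \textbf{109} (1992) 405.

\bibitem{CN} J.H. Conway and S.P. Norton, Bull. London Math. Soc. \textbf{11} (1979) 308.

\bibitem{FLM} I. Frenkel, J. Lepowsky and A. Meurman, Vertex Operator Algebras and the Monster, (Academic Press, New York, 1988).

\bibitem{H} G. H\"ohn, Generalized Moonshine for the Baby Monster, preprint (2003).

\bibitem{C2} S. Carnahan, Generalized Moonshine IV: Monstrous Lie algebras, arXiv:1208.6254.

\bibitem{C3} S. Carnahan, Fricke Lie algebras and the genus zero property in Moonshine, J. Phys. A \textbf{50} (2017) 404002, arXiv:1701.07846.

\bibitem{O} A. Ogg, Automorphismes de courbes modulaires, S\'eminaire Delange-Pisot-Poitou \textbf{16} (1974/75), exp. 7.

\bibitem{CKU} S. Carnahan, T. Komuro and S. Urano, SIGMA \textbf{14} (2018) 114, arXiv:1712.10160.

\bibitem{IT} R. Ivanov and M. Tuite, Rational Generalised Moonshine from Abelian Orbifoldings of the Moonshine Module, math.QA/0106027.

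\bibitem{CG} C.J. Cummins and T. Gannon, Invent. Math. \textbf{129} (1997) 413.

\bibitem{C1} S. Carnahan, Algebra Number Theory \textbf{4} (2010) 649, arXiv:0812.3440.

\bibitem{J} E. Jurisich, J. Pure Appl. Algebra \textbf{126} (1998) 233.

\bibitem{N} S.P. Norton, More on Moonshine, in Computational Group Theory, (Academic Press, London, 1984) 185.

\bibitem{P} Ch. Pommerenke, Univalent Functions, (Vandenhoeck and Ruprecht, G\"ottingen, 1975).

\bibitem{CR} C.W. Curtis and I. Reiner, Representation Theory of Finite Groups and Associative Algebras, (Interscience, New York, 1962), Section 36.

\bibitem{AK} Y. Andr\'e and B. Kahn, with an appendix by P. O'Sullivan, Rend. Sem. Mat. Univ. Padova \textbf{108} (2002) 107.

\bibitem{KL} P. Kleidman and M. Liebeck, The Subgroup Structure of the Finite Classical Groups, (Cambridge University Press, Cambridge, 1990), Chapter 5.

\bibitem{He} E. Hecke, Math. Ann. \textbf{112} (1936) 664.

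\bibitem{CCNPW} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, Atlas of Finite Groups, (Clarendon Press, Oxford, 1985).

\bibitem{Ja} C. Jansen, LMS J. Comput. Math. \textbf{8} (2005) 122.

\end{thebibliography}
\end{document}
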